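\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\HFL}{\widehat{\operatorname{HFL}}}
\newcommand{\HF}{\widehat{\operatorname{HF}}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\m}{m}

\newcommand{\commonpart}{%
  \draw (-1,-2)--(-1,-1.2) (-1,-0.8)--(-1,2);
  \draw (1,-2)--(1,-1.2) (1,-0.8)--(1,-0.5) (1,0.5)--(1,2);
  \draw (-1.2,1)--(-3,1)--(-3,-1)--(3,-1)--(3,-0.5);
  \draw (3,0.5)--(3,1)--(1.2,1) (0.8,1)--(-0.8,1);}

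\title[A split skein triangle and mutation]{On a split skein triangle and
mutation of the $(2,-3)$-pretzel tangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The aim of this note is a short proof of a theorem from Zibrowius's thesis:
mutation of the $(2,-3)$-pretzel tangle preserves bigraded link Floer homology
if the two strands are parallel, and $\delta$-graded link Floer homology
otherwise. We use no tangle invariants, no bordered theory and no computer.
Instead, one blow-up shows that the oriented skein triangle at a crossing of
the tangle splits. The other two links in this triangle are visibly unchanged
by the mutation, except for the orientation of one unknotted component.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose a 2-sphere cuts an oriented link $L\subset S^3$ in four points. On
either side we see a 4-ended tangle, and we can ask what happens to the link
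Floer homology $\HFL(L)$ of Ozsv\'ath and Szab\'o \cite{OS08} when one of these
tangles is turned over. Recall that $\HFL(L)$ is a finite-dimensional vector
space over $\F$ with a Maslov grading $M$ and one Alexander grading $A_j$ for
each component of $L$. Together, these are called the \textbf{bigrading}, and
$\delta=\sum_jA_j-M$ is the \textbf{$\delta$-grading}. We give the
$j^\text{th}$ component a variable $t_j$, its \textbf{colour}, and record
$\HFL(L)$ by its Poincar\'e polynomial
$$P(L)=\sum_{m,a}\dim\HFL_m(L,a)\cdot u^m\,t_1^{a_1}\cdots t_\ell^{a_\ell}.$$
Giving two components the same colour amounts to adding their Alexander
gradings.

\subsection*{Mutation}
\begin{definition}
A \textbf{mutant} of $L$ is obtained by rotating a 4-ended tangle in $L$ by
$\pi$ about the horizontal axis, the vertical axis or the axis perpendicular to
the diagram. It is oriented like $L$ outside the tangle.

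The \textbf{pretzel tangle} $T_{a,b}$ consists of two vertical twist regions,
with $a$ half-twists on the left and $b$ on the right, joined along their inner
ends. A half-twist counts as $+1$ if it is a positive crossing when both of its
arcs point upwards. Each of the two strands of $T_{2,-3}$ connects the bottom to
the top. We call them \textbf{parallel} if both point up or both point down.
\end{definition}

Mutation can change $P(L)$ \cite{OS03}. The following result is the main theorem
on $\HFL$ in Zibrowius's thesis \cite[theorem~0.5]{Zib16}. We prove it here with
absolute gradings.

\begin{theorem}[\ref{thm:mutation}]\label{thm:intromutation}
Let $L'$ be obtained from an oriented link $L$ by mutation of $T_{2,-3}$.
\begin{enumerate}
\item[(i)] If the two strands of the tangle are parallel, then $\HFL(L)$ and
$\HFL(L')$ are isomorphic as bigraded vector spaces, once these two strands are
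given the same colour.
\item[(ii)] Otherwise, they are isomorphic as $\delta$-graded vector spaces.
\end{enumerate}
\end{theorem}

\subsection*{A split skein triangle}
It is convenient to pass to mirror images. Let $L_3$ be any oriented link
containing $T_{-2,3}$. Changing one of the three crossings on the right gives a
link $L_1$, and the oriented resolution of this crossing gives a link $L_2$. So
$L_n$ contains $T_{-2,n}$, see figure~\ref{fig:triple}. We colour the new closed
component of $T_{-2,2}$ like the right-hand strand.

\begin{theorem}[\ref{thm:split}]\label{thm:introsplit}
$P(L_3)=P(L_2)-u^{-1}P(L_1)$.
\end{theorem}

The tangle $T_{-2,1}$ is a full twist, and $T_{-2,2}$ consists of two straight
strands with a ring around them. So mutation can only affect the colour and the
orientation of the ring. This explains both halves of
theorem~\ref{thm:intromutation}.

Theorem~\ref{thm:introsplit} comes down to the injectivity of the skein map
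$\HFL(L_1)\rightarrow\HFL(L_2)$, which is given by surgery on a crossing
circle~$c$. The point is that the $(-1)$-framed push-off $\gamma$ of the ring is
a meridian of $L_1$. Hence $(-1)$-surgery on $\gamma$ induces an isomorphism on
$\HFL(L_1)$. But after this surgery the ring bounds a disc, so $c$ becomes a
split unknot, and then injectivity is a dimension count.

\subsection*{Similar work by other people}
The thesis \cite{Zib16} contains two proofs of theorem~\ref{thm:intromutation}.
Both rest on a glueing theorem from bordered sutured Floer theory and on computer
calculations. In \cite{Zib20}, Zibrowius extended the theorem to the tangles
$T_{2n,-(2m+1)}$, using peculiar modules, their glueing theorem, their
classification by immersed curves and a calculation with nice diagrams. In
\cite{Zib23}, he developed this theory further and showed that every mutation
preserves relatively $\delta$-graded $\HFL$, answering a conjecture of Baldwin
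and Levine \cite{BL12}. We do not reprove these later generalisations. As far as
I know, all previous proofs of part~(i) go through a glueing theorem for tangle
invariants. I have not seen theorem~\ref{thm:introsplit} stated before. It was
suggested by the three curves which Zibrowius associates with $T_{2,-3}$, but
they play no role in its proof.

The closest work in terms of method is due to Lambert-Cole. In \cite{L17}, he
obtains part~(ii), for a larger class of tangles, from unoriented skein triangles
and a Clifford module structure defined by basepoint maps. That argument does not
give part~(i). The idea of controlling a skein map through a commutative square,
one side of which is understood by a dimension count for a split link, already
appears there. In \cite{L16}, he shows that oriented skein triangles split in
sufficiently long twist regions and applies this to mutation. Oriented skein
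triangles with a common term are also used to compare knots by Moore and
Starkston \cite{MS15}, Hedden and Watson \cite{HW18} and Wang \cite{Wan20}.

\subsection*{Outline}
Section~\ref{sec:basic} lists the general properties of $\HFL$ that we need. None
of them concerns tangles or mutation. We prove theorem~\ref{thm:introsplit} in
section~\ref{sec:split} and deduce theorem~\ref{thm:intromutation} in
section~\ref{sec:mutation}.

\section{Basic properties of $\HFL$}\label{sec:basic}

For links in $S^3$, we use the integral Maslov grading of \cite{OS08}. We
abbreviate $(t_1,\dots,t_\ell)$ by $t$.

\begin{fact}[symmetries]\label{fact:sym}
{\normalfont\cite[section~8]{OS08}, \cite[chapter~11]{OSS15}}
Let $L\subset S^3$ be an oriented link with $\ell$ components and $\m(L)$ its
mirror image.
\begin{enumerate}
\item[(a)] $P(L)(1,t)=P(L)(1,t^{-1})$.
\item[(b)] $P(\m(L))(u,t)=u^{1-\ell}P(L)(u^{-1},t^{-1})$.
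\item[(c)] Reversing the orientation of a component $K$ with
$\lk(K,L\smallsetminus K)=0$ does not change $\HFL(L)$ as a $\delta$-graded
vector space.
\end{enumerate}
\end{fact}

For a link $L$ in any closed oriented 3-manifold $Y$, we write $\HFL(Y,L)$ for
the sutured Floer homology of the exterior of $L$ with two meridional sutures on
each boundary torus. For $Y=S^3$, this is $\HFL(L)$ by
\cite[proposition~9.2]{Juh06}.

\begin{fact}[connected sums]\label{fact:sum}
{\normalfont\cite[proposition~9.15]{Juh06}}
If $X$ and $X'$ are balanced sutured manifolds and $Y$ is closed, then
$$\SFH(X\#X')\cong\SFH(X)\otimes\SFH(X')\otimes\F^2
\quad\text{and}\quad
\SFH(X\#Y)\cong\SFH(X)\otimes\HF(Y).$$
In particular, a connected sum with $S^1\times S^2$ doubles the dimension.
\end{fact}

\begin{fact}[surgery]\label{fact:surgery}
A knot $k\subset Y\smallsetminus L$ with framing $n$ induces a 2-handle map
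$F_k\colon\HFL(Y,L)\rightarrow\HFL(Y_n(k),L)$, where we sum over all
$\Spinc$-structures.
\begin{enumerate}
\item[(a)] There is an exact triangle of 2-handle maps
$$\cdots\longrightarrow\HFL(Y,L)\xrightarrow{\,F_k\,}\HFL(Y_n(k),L)
\longrightarrow\HFL(Y_{n+1}(k),L)\longrightarrow\HFL(Y,L)\longrightarrow\cdots$$
\item[(b)] The maps for two disjoint framed knots commute.
\item[(c)] Suppose the surgery leads from $S^3$ to $S^1\times S^2$ or vice versa,
and every component of $L$ is null-homologous in $S^1\times S^2$. Then, in the
torsion $\Spinc$-structure, $F_k$ preserves each Alexander grading and lowers the
Maslov grading by $\frac12$.
\end{enumerate}
\end{fact}

Part (a) goes back to \cite[theorem~8.2]{OS04}. For sutured manifolds and links,
see \cite[theorem~5.1 and the paragraph after it]{Lip16}, \cite{JM18} and
\cite[proposition~4.1]{AGL23}. Part (b) is the composition law, see \cite{Juh16}
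or \cite[proposition~5.10]{Zem19a}. Part (c) is the grading formula
\cite[theorem~1.4 and its multigraded form in section~2]{Zem19b} for a cobordism
with $\chi=1$, $c_1=0$ and vanishing intersection form. In (c), the Maslov grading
is normalised as in \cite{Zem19b}. In $S^3$, this differs from ours by a constant
which only depends on the number of components.

Now let $(L_+,L_-,L_0)$ be an oriented skein triple in $S^3$ at a crossing of one
component with itself. Both components of $L_0$ that come from this component
inherit its colour. Let $c$ be the \textbf{crossing circle}, the boundary of a
small disc at the crossing which meets $L_-$ in two points of opposite sign.
Then $(+1)$-surgery on $c$ turns $L_-$ into $L_+$.

\begin{fact}[skein triangle]\label{fact:skein}
In this situation, the following hold.
\begin{enumerate}
\item[(a)] $\HFL(S^3_0(c),L_-)$ is supported in the torsion $\Spinc$-structure.
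It is isomorphic to $\HFL(L_0)$, coloured as above, up to an overall shift of the
bigrading.
\item[(b)] With subscripts denoting Maslov gradings, there is an exact sequence
$$\cdots\rightarrow\HFL_m(L_+)\rightarrow\HFL_m(L_-)\rightarrow
\HFL_{m-1}(L_0)\rightarrow\HFL_{m-1}(L_+)\rightarrow\cdots$$
\end{enumerate}
\end{fact}

The link in (a) is obtained from $L_0$ by joining the two new components over a
1-handle \cite[proof of theorem~10.2]{OS04}. In a Heegaard diagram, this replaces
two basepoints by a tube, and all generators then lie in the torsion
$\Spinc$-structure. The isomorphism is \cite[theorem~2.7]{Sar11}, a refinement of
\cite[theorem~1.1]{OS08}. (Sarkar uses an extra pair of basepoints, which only
contributes a fixed 2-dimensional tensor factor.) Part (b) is
\cite[theorem~1.1]{OS07}, see also \cite[chapter~9]{OSS15}.

\begin{lemma}\label{lem:gradings}
If $F_c\colon\HFL(L_-)\rightarrow\HFL(S^3_0(c),L_-)$ is injective, then
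$$P(L_0)=P(L_+)+u^{-1}P(L_-).$$
\end{lemma}
\begin{proof}
The surgery triangle for $c$ becomes a short exact sequence
$$0\longrightarrow\HFL(L_-)\longrightarrow\HFL(S^3_0(c),L_-)
\longrightarrow\HFL(L_+)\longrightarrow0.$$
Since $c$ has linking number $0$ with every component of $L_-$,
facts~\ref{fact:surgery}(c) and~\ref{fact:skein}(a) give
$$P(L_0)=u^mt^a\bigl(P(L_+)+u^{-1}P(L_-)\bigr)$$
for some monomial $u^mt^a$. Setting $u=1$, we get $a=0$ from
fact~\ref{fact:sym}(a). Moreover, $\dim\HFL(L_0)=\dim\HFL(L_+)+\dim\HFL(L_-)$, so
the map $\HFL(L_+)\rightarrow\HFL(L_-)$ in fact~\ref{fact:skein}(b) vanishes.
Hence the claimed identity holds at $t=(1,\dots,1)$, which forces $m=0$.
\end{proof}

\section{Splitting the skein triangle}\label{sec:split}

\begin{theorem}\label{thm:split}
Let $L_3$ be an oriented link containing $T_{-2,3}$, and let $(L_3,L_1,L_2)$ be
the oriented skein triple at the middle crossing of the right-hand twist region.
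Then $$P(L_3)=P(L_2)-u^{-1}P(L_1).$$
\end{theorem}

This is a crossing of the right-hand strand with itself, so it is positive for
every orientation of $L_3$. By lemma~\ref{lem:gradings}, we only have to show that
$F_c$ is injective.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.54,thick]
\begin{scope}
  \commonpart
  \draw (1,-0.5)--(1,0.5) (3,-0.5)--(3,0.5);
  \node at (-1,2.5) {$p$};
  \node at (1,2.5) {$q$};
  \node at (-2.5,1.5) {$R$};
  \node at (0,-2.8) {$L_2$};
\end{scope}
\begin{scope}[xshift=8cm]
  \fill[black!12] (-2,-1) rectangle (4,1);
  \commonpart
  \draw (3,-0.5)--(1,0.5);
  \draw (1,-0.5)--(1.7,-0.15) (2.3,0.15)--(3,0.5);
  \draw[densely dotted] (2,-0.7)--(2,0.7);
  \fill (-1,0) circle (0.14);
  \node at (3.55,0) {$D$};
  \node at (0,-2.8) {$L_1$};
\end{scope}
\begin{scope}[xshift=17cm]
  \commonpart
  \draw (1,-0.5)--(3,0.5);
  \draw (3,-0.5)--(2.3,-0.15) (1.7,0.15)--(1,0.5);
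  \node at (0,-2.8) {$L_3$};
\end{scope}
\end{tikzpicture}
\caption{The tangles $T_{-2,2}$, $T_{-2,1}$ and $T_{-2,3}$. The shaded disc $D$
lies in the plane of the diagram and meets $L_1$ only at the marked point. The
dotted segment is the crossing circle $c$, seen from the side.}
\label{fig:triple}
\end{figure}

\subsection*{A model for the three tangles}
We draw diagrams in the $xy$-plane, with the $z$-axis pointing towards the reader.
Let $Q$ be the boundary of the rectangle $[-3,3]\times[-1,1]$. Inside a large
ball, consider the two strands and the ring
$$p=\{(-1,y,y)\},\qquad q=\{(1,y,y)\},\qquad R=\{(x,y,-y)\mid(x,y)\in Q\}.$$
The ring passes over both strands at $y=-1$ and under both at $y=1$. This is the
tangle $T_{-2,2}$ in $L_2$, see figure~\ref{fig:triple}. The band
$$\beta=\{(x,(2-x)z,z)\mid 1\leq x\leq3,\ |z|\leq\tfrac12\}$$
has one end on $q$ and the other on $R$. Band surgery replaces these ends by the
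two edges at heights $z=\pm\frac12$. In the diagram, this inserts a negative
crossing between the two positive crossings of $q$ and $R$. So the result is
$L_1$, and changing the new crossing gives $L_3$. The crossing circle $c$ bounds
the disc
$$\Delta=\{(2,y,z)\mid y^2+z^2\leq\tfrac12\}.$$
Finally, let $\gamma$ be the boundary of the flat disc
$D=[-2,4]\times[-1,1]\times\{0\}$.

\begin{lemma}\label{lem:gamma}
The knot $\gamma$ has the following two properties.
\begin{enumerate}
\item[(a)] The disc $D$ meets $L_1$ transversely in a single point.
\item[(b)] $\gamma$ and $R$ cobound an embedded annulus $N$ which meets
$L_2\cup\beta\cup\Delta$ only in $R$ and induces the framing $-1$ on $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The link $L_2$ meets $D$ in the points $(-1,0,0)\in p$, $(1,0,0)\in q$ and
$(3,0,0)\in R$. The band surgery removes the last two and adds nothing at height
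$z=0$. This proves (a).

For (b), take
$$N=\{(x+s,\;y,\;(s-1)y)\mid(x,y)\in Q,\ 0\leq s\leq1\},$$
whose ends $s=0$ and $s=1$ are $R$ and $\gamma$. Consider a point of $N$. If
$|y|=1$, its third coordinate determines $s$, and hence $x$. This coordinate
differs from $y$, so the point is not on $p$ or $q$. Nor is it on $\beta$ or
$\Delta$, which lie in $\{|y|<1\}$. If $|y|<1$, then $x=\pm3$, so the first
coordinate lies in $[-3,-2]\cup[3,4]$. Again, this determines $x$ and $s$. It also
keeps the point away from $p$, $q$ and $\Delta$, and away from $\beta$ unless
$s=0$. So $N$ is embedded and meets $L_2\cup\beta\cup\Delta$ only in $R$.

Now orient both $\gamma$ and $R$ anticlockwise. Then $R$ passes through $D$ once,
in the direction $(0,1,-1)$, whereas the positive normal of $D$ is $(0,0,1)$. So
the framing is $\lk(\gamma,R)=-1$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:split}]
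Write $H(i,j)$ for the link Floer homology of $L_1$ in the manifold obtained from
$S^3$ by $i$-surgery on $c$ and $j$-surgery on $\gamma$, where $\infty$ means no
surgery. By fact~\ref{fact:surgery}(b), the following square of 2-handle maps
commutes:
$$
\begin{tikzcd}[column sep=1.5cm]
H(\infty,\infty)\arrow{r}{F_c}\arrow[swap]{d}{F_\gamma}
  & H(0,\infty)\arrow{d}{F'_\gamma}\\
H(\infty,-1)\arrow{r}{F'_c} & H(0,-1)
\end{tikzcd}
$$
So it suffices to show that $F_\gamma$ and $F'_c$ are injective.

\smallskip\noindent\textit{The map $F_\gamma$.}
The third term in its surgery triangle is $H(\infty,0)$. After $0$-surgery on
$\gamma$, the disc $D$ closes up to a sphere which meets $L_1$ once, by
lemma~\ref{lem:gamma}(a). So a meridian of $p$ bounds a disc in the link exterior.
A neighbourhood of this disc and of the corresponding boundary torus splits off a
connected summand, namely a solid torus whose two sutures bound discs. This
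summand has an admissible Heegaard diagram with no generators: two disjoint
essential curves on a torus, with a puncture in each of the two complementary
annuli. So $H(\infty,0)=0$ by fact~\ref{fact:sum}, and $F_\gamma$ is an
isomorphism.

\smallskip\noindent\textit{The map $F'_c$.}
By lemma~\ref{lem:gamma}(b), the annulus $N$ closes up in $Y=S^3_{-1}(\gamma)$ to
a disc $E$ with boundary $R$, whose interior misses $L_2\cup\beta\cup\Delta$. The
union of $E$ with the half $\beta\cap\{x\geq2\}$ of the band is again a disc. Its
boundary consists of the arc $\beta\cap\Delta$ and an arc of $L_1$ between the two
points of $L_1\cap\Delta$, and its interior misses $L_1\cup\Delta$. Pushing
$\Delta$ across this disc removes both intersection points. Thus $c$ bounds a disc
in $Y\smallsetminus L_1$. This disc agrees with $\Delta$ near $c$, so it induces
the $0$-framing. Consequently, $0$-surgery on $c$ adds a connected summand
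$S^1\times S^2$ to the exterior of $L_1$ in $Y$, and $(+1)$-surgery changes
nothing. By fact~\ref{fact:sum}, the terms of the exact sequence
$$H(\infty,-1)\xrightarrow{\,F'_c\,}H(0,-1)\longrightarrow H(1,-1)$$
have dimensions $d$, $2d$ and $d$ for some $d$. The kernel of the second map has
dimension at least $d$, so $F'_c$ is injective.

\smallskip
Hence $F_c$ is injective, and the theorem follows from lemma~\ref{lem:gradings}.
\end{proof}

\begin{example}
Let $L_n$ be the $(-2,n,1)$-pretzel link. Then $L_1$, $L_2$ and $L_3$ are the
positive $(2,3)$-, $(2,4)$- and $(2,5)$-torus links, with the familiar polynomials
\begin{align*}
P(L_1)&=t+u^{-1}+u^{-2}t^{-1},\\
P(L_2)&=t^2+2u^{-1}t+2u^{-2}+2u^{-3}t^{-1}+u^{-4}t^{-2},\\
P(L_3)&=t^2+u^{-1}t+u^{-2}+u^{-3}t^{-1}+u^{-4}t^{-2}.
\end{align*}
These do satisfy the relation from theorem~\ref{thm:split}.
\end{example}

\section{Mutation invariance}\label{sec:mutation}

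Let $P_\delta(L)$ be the polynomial obtained from $P(L)$ by setting $u=v^{-1}$ and
all $t_j=v$. It records $\HFL(L)$ as a $\delta$-graded vector space. So
theorem~\ref{thm:intromutation} can be restated as follows.

\begin{theorem}\label{thm:mutation}
Let $L'$ be obtained from an oriented link $L$ by mutation of $T_{2,-3}$, and give
the two strands of this tangle the same colour. If they are parallel, then
$P(L)=P(L')$. Otherwise, $P_\delta(L)=P_\delta(L')$.
\end{theorem}
\begin{proof}
By fact~\ref{fact:sym}(b), we may take mirror images, so that $L=L_3$ contains
$T_{-2,3}$. A twist region is invariant under each of the three rotations. Hence
the rotation about the horizontal axis preserves $T_{-2,3}$, in which case $L'=L$.
The other two rotations turn it into $T_{3,-2}$. Denote the resulting mutant by
$L'_3$, and let $(L'_3,L'_1,L'_2)$ be the oriented skein triple at the middle
crossing of its left-hand twist region. Then $L'_n$ contains $T_{n,-2}$, and all
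six links agree outside the tangle. Theorem~\ref{thm:split} also applies to
$L'_3$, after rotating the whole link about the vertical axis. So
\begin{equation}\label{eqn:two}
P(L_3)=P(L_2)-u^{-1}P(L_1)\quad\text{and}\quad P(L'_3)=P(L'_2)-u^{-1}P(L'_1).
\end{equation}

The tangles $T_{-2,1}$ and $T_{1,-2}$ differ by a flype, which is an isotopy
relative to the boundary. Hence $L_1=L'_1$ as oriented, coloured links.

Both $T_{-2,2}$ and $T_{2,-2}$ consist of two straight strands and a round ring
encircling them. One diagram is obtained from the other by tilting the ring. Since
the two strands have the same colour, $L_2$ and $L'_2$ are the same coloured link,
and their orientations agree except possibly on the ring. In $L_2$, the ring links
the right-hand strand positively, and in $L'_2$, it links the left-hand strand
positively.

If the strands are parallel, these two orientations of the ring coincide. Then
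$L_2=L'_2$, and \eqref{eqn:two} gives $P(L_3)=P(L'_3)$. Otherwise, $L'_2$ is
obtained from $L_2$ by reversing the ring, whose linking number with the rest of
the link is $1-1=0$. Then $P_\delta(L_2)=P_\delta(L'_2)$ by fact~\ref{fact:sym}(c),
and \eqref{eqn:two} gives $P_\delta(L_3)=P_\delta(L'_3)$.
\end{proof}

\begin{question}
Can the result of \cite{Zib20} for the tangles $T_{2n,-(2m+1)}$ also be obtained
by splitting skein triangles in this way?
\end{question}

\end{document}
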